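\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\p}{\partial}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator*{\res}{res}

\begin{document}

\title{The deformed Ruijsenaars--Schneider chain in continuous and discrete time and Prym varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We integrate the lattice field extension of the deformed Ruijsenaars--Schneider system. Zero-curvature representations are found in both continuous and discrete time. For the chain of period $m$ with $N$ particles per site we obtain $Nm-\lfloor m/2\rfloor$ independent integrals of motion. Their generic level set, taken modulo elementary symmetries, is an open part of a Prym variety of the same dimension. The continuous flow is linear on it, a discrete time step is a translation, and the generic solution is expressed through theta-functions.
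\end{abstract}

\tableofcontents

\section{Introduction}

It has been known since \cite{AMM} that poles of elliptic solutions to soliton equations move as particles of integrable systems. Krichever \cite{Kr} showed that a pole ansatz in the auxiliary linear problem produces a Lax matrix, whose spectral curve then leads to a solution in theta-functions. For the 2D Toda lattice this gives the Ruijsenaars--Schneider (RS) system \cite{RS,KZ95}, and a similar treatment exists in discrete time \cite{KWZ}. Solutions which are elliptic in a combination $u$ of higher times give field analogues of the many-body systems \cite{AKV,ZZ}.

For the Toda lattice with constraint of type B \cite{KZB} the poles obey the deformed RS system of Krichever and Zabrodin \cite{KZm}. Its field extension \cite{Z23,PZ}, which we call the deformed RS chain, is as follows. At each site $n\in\ZZ$ put
\begin{equation}\label{tau}
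\theta_n(u)=\prod_{i=1}^N\sigma(u-u_i^n),\qquad \tau_n=\rho_n\theta_n,\qquad
r_n=\frac{\rho_{n+1}\rho_{n-1}}{\rho_n^2},\qquad S_n=\sum_i u_i^n .
\end{equation}
Here $\rho_n\neq0$ does not depend on $u$, and the Weierstrass functions have period lattice $\Lambda$ (see Appendix A). For each $n$ the $2N$ points $u_i^n,u_j^{n+1}$ are supposed to be distinct modulo $\Lambda$. The equations of motion are
\begin{multline}\label{eom}
\ddot u_i^n+\dot u_i^n\Bigl[\sum_j\dot u_j^{n+1}\zeta(u_i^n-u_j^{n+1})
+\sum_j\dot u_j^{n-1}\zeta(u_i^n-u_j^{n-1})
-2\sum_{j\ne i}\dot u_j^{n}\zeta(u_i^n-u_j^{n})-\frac{\dot r_n}{r_n}\Bigr]\\
+\Bigl(\frac{\tau_{n+2}\tau_{n-1}}{\tau_{n+1}\tau_n'}
+\frac{\tau_{n-2}\tau_{n+1}}{\tau_{n-1}\tau_n'}\Bigr)\Bigr|_{u=u_i^n}=0,
\end{multline}
where the prime means $\p_u$. They are supplemented by
\begin{equation}\label{con}
S_n-S_{n+1}=\delta+(-1)^n\gamma,\qquad \dot S_n=J
\end{equation}
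with constants $\delta,\gamma,J$. The first condition says that the coefficients of the linear problem of \cite{PZ} are elliptic. The second is equivalent to the equation for $\rho_n$ given there. At $u_i^n=x_i-n\eta$, $r_n=1$ one recovers the deformed RS system for the $x_i$.

Zabrodin \cite{Z23} also found a version with discrete time $k\in\ZZ$. For functions $\tau_n^k$ of the form (\ref{tau}) it reads
\begin{equation}\label{deom}
\tau_n^{k-1}\bigl(\tau_{n+1}^{k+1}\tau_{n-1}^k-\tau_{n-1}^{k+1}\tau_{n+1}^k\bigr)
=\tau_n^{k+1}\bigl(\tau_{n+1}^{k-1}\tau_{n-1}^k-\tau_{n-1}^{k-1}\tau_{n+1}^k\bigr)
\quad\text{at the zeros of }\tau_n^k .
\end{equation}
The choice $\tau_n^k=\nu^{nk}\prod_i\sigma(u+n\eta-x_i^k)$ gives the discrete time deformed RS system with parameter $\nu$.

For the $N$-particle system in continuous time, integrals of motion were found in \cite{Z22}. Prokofev and Zabrodin \cite{PZ} represented this system as a Manakov triple and studied its spectral curve, which has genus $2N$ and carries an involution. Much less is known about the chain. In its commutation representation given in \cite{PZ}, the deformation enters as a diagonal factor multiplying the Lax matrix of the undeformed chain. That equation is not of zero-curvature type, and no integrals were derived from it. Finding a commutation representation in discrete time was posed in \cite{PZ} as an open problem.

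In this paper we obtain the following results.
\begin{itemize}
\item[1)] Each of the systems (\ref{eom}) and (\ref{deom}) is equivalent to a zero-curvature equation for $2N\times2N$ matrices with an elliptic spectral parameter. The Lax matrix is the same for both.
\item[2)] For every $N$ and every period $m$, the periodic chain has
\begin{equation}\label{d}
d=Nm-\lfloor m/2\rfloor
\end{equation}
independent integrals, common to both time evolutions. Modulo elementary symmetries the phase space has dimension $2d$, and a generic level set is a Zariski open subset of a translate of a $d$-dimensional Prym variety.
\item[3)] The flow is linear on the Prym variety, and a discrete step is a translation. For generic initial data the solution is given by the theta-functional formulas (\ref{zeros}), (\ref{vv}), (\ref{shift}).
\end{itemize}
In 2) and 3) we assume that $J\ne0$ and that either $\gamma=0$ or $2\gamma\notin\Lambda$. In the first case the involution of the spectral curve has two fixed points, and in the second it has none. The spectral curve of \cite{PZ} corresponds to $m=1$. No Poisson structure is used or claimed.

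Prym solutions of the B-Toda lattice and of the discrete BKP equation were constructed from given curves with involution in \cite{KZB,Do} (two fixed points) and \cite{GK} (no fixed points). Our task is the direct problem, in which the curve and a point of its Prym variety must be produced from the Cauchy data. We use the eigenvector method of \cite{Kr,vMM,BNR}. For $N=1$, $\gamma=0$, equations (\ref{eom}) become the modified Volterra lattice $J\dot r_n=\sigma(2\delta)r_n^2(r_{n-1}-r_{n+1})$. The level sets of the periodic Volterra lattice were identified with affine parts of Prym varieties in \cite{FV}.

Section 2 contains the commutation representations in continuous time. The spectral curve and the integrals are introduced in Section 3, and the eigenfunction is studied in Section 4. In Section 5 we integrate the equations of motion and describe the level sets. Discrete time is treated in Section 6, and Section 7 lists some remaining questions. Appendix A collects facts about double-Bloch functions. In Appendix B we prove that the generic spectral curve has the properties we need.

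\section{The pole ansatz}

We work with the linear problem of \cite{KZB} in its original gauge:
\begin{equation}\label{lin}
\p_t\psi_n=v_n\Delta_n,\qquad \Delta_n=\psi_{n+1}-\psi_{n-1},\qquad
v_n=\frac{\tau_{n+1}\tau_{n-1}}{\tau_n^2}.
\end{equation}
Put $\lambda_n=\lambda+(-1)^n\gamma$. Let $\cV_n(\lambda)$ be the $N$-dimensional space of functions of type $\lambda_n$ (see Appendix A) with at most simple poles at the points $u_i^n$ and no other poles. By (\ref{con}), $v_n$ has type $\lambda_n-\lambda_{n\pm1}$, so we may look for solutions $\psi_n\in\cV_n(\lambda)$. We write $c_i^n$ for the residue of $\psi_n$ at $u_i^n$. If $\lambda_n\notin\Lambda$, then
\[
\psi_n=\sum_i c_i^n\,\phi(u-u_i^n,\lambda_n),\qquad
\phi(u,\lambda)=\frac{\sigma(u+\lambda)}{\sigma(u)\sigma(\lambda)} .
\]

Near $u_i^n$ we have $v_n=a_i^n(u-u_i^n)^{-2}+b_i^n(u-u_i^n)^{-1}+O(1)$, where
\begin{equation}\label{ab}
\begin{gathered}
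a_i^n=r_n\frac{\theta_{n+1}(u_i^n)\theta_{n-1}(u_i^n)}{\theta_n'(u_i^n)^2},\\
\frac{b_i^n}{a_i^n}=\sum_j\bigl(\zeta(u_i^n-u_j^{n+1})+\zeta(u_i^n-u_j^{n-1})\bigr)
-2\sum_{j\ne i}\zeta(u_i^n-u_j^n).
\end{gathered}
\end{equation}
Instead of the velocities we use the variables $p_i^n=\dot u_i^n/a_i^n$. Set
\[
E_i^n=\dot p_i^n+b_i^n(p_i^n)^2+v_{n+1}'(u_i^n)+v_{n-1}'(u_i^n).
\]
Omitting the indices, we have $a(\dot p+bp^2)=\ddot u-\dot u\,\dot a/a+\dot u^2b/a$, which is the first line of (\ref{eom}) by (\ref{ab}). The terms $a\,v'_{n\pm1}$ give the second line. Hence (\ref{eom}) is the equation $E_i^n=0$.

The second order poles in (\ref{lin}) cancel if and only if
\begin{equation}\label{adm}
\psi_{n+1}(u_i^n)-\psi_{n-1}(u_i^n)=p_i^n\,c_i^n
\end{equation}
(compare \cite{KZm}). A sequence $\psi_n\in\cV_n(\lambda)$ satisfying (\ref{adm}) will be called \emph{admissible}. Introduce the block tridiagonal matrix $H$ whose only non-zero entries are
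\[
H_{(n,i),(n\pm1,j)}=\pm\,\phi(u_i^n-u_j^{n\pm1},\lambda_{n\pm1}).
\]
Let $H'$ be the same matrix with $\phi'$ in place of $\phi$, and regard $a,b,p,E$ as diagonal matrices. Then (\ref{adm}) reads $Lc=0$, where
\[
L=H-p .
\]
Put $X^\dagger(\lambda)=X^{\rm T}(-\lambda)$. Since $\phi(-u,-\lambda)=-\phi(u,\lambda)$, we have $L^\dagger=L$ and $H'^\dagger=-H'$.

The simple poles in (\ref{lin}) cancel if and only if $\dot c=(aH'+bH)c$. Take an arbitrary vector $c$, let $\dot c$ be given by this formula, and put $e=Lc$. The function $\xi_n=\p_t\psi_n-v_n\Delta_n$ has principal parts $-a_i^ne_i^n(u-u_i^n)^{-2}$. Therefore
\[
\xi_n=\sum_ja_j^ne_j^n\,\phi'(u-u_j^n,\lambda_n).
\]
The products $v_{n\pm1}\psi_{n\pm2}$ vanish at $u_i^n$, so
\[
(\p_t\Delta_n)(u_i^n)=(H'ae)_i^n-\bigl(v'_{n+1}(u_i^n)+v'_{n-1}(u_i^n)\bigr)c_i^n .
\]
Now differentiate $e_i^n=\Delta_n(u_i^n)-p_i^nc_i^n$ in time. The two terms containing $\Delta_n'(u_i^n)$ cancel because $\dot u=ap$, and what remains is
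\[
\dot e=(H'a-bp)e-Ec .
\]
Put $M=aH'+\frac12b(H+p)$. Then $aH'+bH=M+\frac12bL$ and $bp-H'a=M^\dagger-\frac12Lb$. As $c$ was arbitrary, we have proved the identity
\begin{equation}\label{man}
\dot L+LM+M^\dagger L=-E .
\end{equation}
Thus \emph{equations (\ref{eom}) are equivalent to the self-adjoint Manakov triple equation $\dot L+LM+M^\dagger L=0$.}

The condition (\ref{adm}) can be solved for $\psi_{n\pm1}$. Indeed, $\theta_{n\pm1}\psi_{n\pm1}/\theta_n$ has type $\lambda\pm\delta$ and has poles only at the $u_i^n$. Hence
\begin{equation}\label{T}
\psi_{n\pm1}(u)=\frac{\theta_n(u)}{\theta_{n\pm1}(u)}\sum_i
\frac{\theta_{n\pm1}(u_i^n)}{\theta_n'(u_i^n)}
\bigl(\psi_{n\mp1}(u_i^n)\pm p_i^nc_i^n\bigr)\phi(u-u_i^n,\lambda\pm\delta).
\end{equation}
Put $\cW_n=\cV_n\oplus\cV_{n+1}$. Formula (\ref{T}) defines the map
\[
T_n(\lambda):\cW_{n-1}\to\cW_n,\qquad(\psi_{n-1},\psi_n)\mapsto(\psi_n,\psi_{n+1}).
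\]
Modulo $\Lambda$, the only singularity of $T_n$ is a simple pole at $\lambda=-\delta$, and that of $T_n^{-1}$ is a simple pole at $\lambda=\delta$. For generic $\lambda$ we use the residues as coordinates and regard $T_n$ as a $2N\times2N$ matrix.

Define the $2N\times2N$ matrix $M_n$ as follows: extend $(c^n,c^{n+1})$ to an admissible sequence by (\ref{T}) and take the components $n,n+1$ of $Mc$. The equation
\begin{equation}\label{zc}
\dot T_n=M_nT_n-T_nM_{n-1}
\end{equation}
says that the evolution $\dot c=Mc$ preserves admissibility, i.e., that $(\dot L+LM)c=0$ whenever $Lc=0$. By (\ref{man}) this means $Ec=0$. The component $c^n$ of an admissible sequence is arbitrary, so \emph{equations (\ref{eom}) are equivalent to the zero-curvature equation (\ref{zc}).}

\section{The spectral curve}

In Sections 3--5 the chain has period $m\ge1$:
\begin{equation}\label{per}
u_i^{n+m}=u_i^n-m\eta,\qquad r_{n+m}=r_n .
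\end{equation}
Then $\delta=N\eta$, and $\gamma=0$ if $m$ is odd. We distinguish three cases:
\begin{center}
(I) $m$ odd;\qquad (II) $m$ even, $\gamma=0$;\qquad (III) $m$ even, $2\gamma\notin\Lambda$.
\end{center}

Let $\cX$ be the space of periodic data $(u_i^n,p_i^n)$ with given $\eta,\gamma$. We assume that it is non-empty, as it is, for example, when $\delta\pm\gamma\notin\Lambda$. It is a connected manifold of dimension $(2N-1)m+1$, which equals $2d$ for odd $m$ and $2d+1$ for even $m$. For fixed $J\ne0$ the $r_n$ are recovered from
\begin{equation}\label{J}
\sum_ia_i^np_i^n=J .
\end{equation}
So the periodic chain is the first order system $\dot u=ap$, $E=0$ on a dense open part of $\cX$.

We call two points of $\cX$ \emph{equivalent} if their conditions (\ref{adm}) coincide up to a rescaling $\psi_n\to\alpha_n\psi_n$ with constants $\alpha_n=\alpha_{n+2}=\alpha_{n+m}$. Thus one may relabel the particles at a site and shift them by periods. For even $m$ one may also apply the one-parameter symmetry $p_i^n\to\alpha^{(-1)^n}p_i^n$, which does not change $\dot u_i^n$ or $r_nr_{n+1}$.

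A \emph{Floquet solution} is an admissible sequence with $\psi_{n+m}(u)=w\,\psi_n(u+m\eta)$, so that $c^{n+m}=wc^n$. On vectors with this property $L$ acts as an $Nm\times Nm$ matrix $L(w,\lambda)$. Put
\begin{equation}\label{D}
D(w,\lambda)=\prod_{n=1}^m\sigma(\lambda_n)\cdot\det L(w,\lambda).
\end{equation}
Up to a non-vanishing factor, $D$ is the determinant of the system (\ref{adm}) in holomorphic frames of the $\cV_n$ (Appendix A). Hence $D$ is entire in $\lambda$, and it vanishes exactly when there is a non-zero Floquet solution.

Let $\cT=T_m\cdots T_1$ be the monodromy matrix. As for any periodic block tridiagonal matrix,
\[
\det L(w,\lambda)=\pm\,w^{-N}\det(w-\cT)\prod_{n=1}^m\det_{i,j}\phi(u_i^n-u_j^{n+1},\lambda_{n+1}).
\]
(For generic blocks the two sides have the same $2N$ simple zeros in $w$ and the same leading coefficient.) By the Cauchy formula (\ref{cauchy}), $D$ is a non-zero multiple of
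\begin{equation}\label{R}
R(w,\lambda)=\sigma(\lambda+\delta)^m\,w^{-N}\det\bigl(w-\cT(\lambda)\bigr)=\sum_{k=-N}^NR_k(\lambda)w^k ,
\end{equation}
with a factor depending only on the $u_i^n$. Equation (\ref{zc}) gives the Lax equation $\dot\cT=[M_0,\cT]$. Therefore \emph{$R(w,\lambda)$ does not depend on time.}

Let us count the integrals contained in $R$. The relation $L^\dagger=L$ gives
\begin{equation}\label{sym}
R(w^{-1},-\lambda)=(-1)^mR(w,\lambda).
\end{equation}
For $\ell\in\Lambda$, with $\ell^*$ as in Appendix A, the substitution
\begin{equation}\label{act}
(w,\lambda)\mapsto(we^{-m\eta\ell^*},\lambda+\ell)
\end{equation}
conjugates $L(w,\lambda)$ by the diagonal matrix with entries $e^{\ell^*u_i^n}$. It follows that $R_k(\lambda)/\sigma(\lambda+k\eta)^m$ is elliptic. So $R_N=\sigma(\lambda+N\eta)^m$ and
\begin{equation}\label{I}
R_k=\sigma(\lambda+k\eta)^m\Bigl(I_{k,1}+\sum_{j=2}^mI_{k,j}\,\wp^{(j-2)}(\lambda+k\eta)\Bigr),\qquad 0\le k\le N-1 .
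\end{equation}
By (\ref{sym}) these functions determine the other $R_k$, and $I_{0,j}=0$ for odd $j\ge3$. This leaves $(N-1)m+\lfloor m/2\rfloor+1$ coefficients.

A sequence of constants with $\psi_{n+2}=\psi_n$ satisfies (\ref{adm}), and a non-zero constant lies in $\cV_n$ if $\lambda_n=0$. We call such Floquet solutions \emph{trivial}. They occur at the following points $(w,\lambda)$:
\begin{itemize}
\item[(I)] at $(\pm1,0)$, where $\psi_n=(\pm1)^n$;
\item[(II)] at $(1,0)$, where they form a two-dimensional space;
\item[(III)] at $(1,-\gamma)$, supported on even sites, and at $(1,\gamma)$, supported on odd sites.
\end{itemize}
For even $m$ this gives the relation $R(1,\gamma)=0$. It eliminates $I_{0,m}$ in case II and $I_{0,1}$ in case III. In all cases $d$ integrals $I_{k,j}$ remain, with $d$ as in (\ref{d}). Their independence is proved in Section 5.

Let $Y$ be the quotient of $\mathbb P^1\times\CC$ by (\ref{act}). It is a ruled surface over $\cE=\CC/\Lambda$. The equation $R=0$ defines the \emph{spectral curve} in $Y$. It is invariant under the involution $\iota(w,\lambda)=(w^{-1},-\lambda)$, and it meets the sections $w=\infty$ and $w=0$ only at
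\[
P_+=(\infty,-\delta),\qquad P_-=(0,\delta)=\iota P_+ .
\]
We call the curve, and the point of $\cX$, \emph{regular} if the following holds:
\begin{itemize}
\item[a)] the curve is irreducible and $R_{N-1}(-\delta)\ne0$;
\item[b)] it is smooth, except that in case II it has an ordinary node at $(1,0)$ with both branches transversal to the fibre;
\item[c)] it contains no fixed points of $\iota$ other than those which carry trivial solutions.
\end{itemize}
In Appendix B we prove that \emph{a generic point of $\cX$ is regular.}

Let $\Gamma$ be the normalization of a regular curve, and let $\pi:\Gamma\to\cE$ be the $2N$-sheeted projection. By a), $\lambda\pm\delta$ is a local parameter at $P_\pm$, and $w^{\pm1}$ has a pole of order $m$ there. In each of the three cases exactly two points of $\Gamma$ lie over the points carrying trivial solutions. We denote them by $Q_1,Q_2$.

To find the genus $g$ of $\Gamma$, note that the sections $w=0,\infty$ are disjoint and have the same numerical class $Y_0$, so $Y_0^2=0$. The form $d\lambda\wedge dw/w$ shows that the canonical class of $Y$ is $-2Y_0$. The curve has class $2NY_0+mY_f$, where $Y_f$ is a fibre. By adjunction its arithmetic genus is $(2N-1)m+1$. In case II the involution acts as $-1$ on the tangent plane at the node and so preserves both branches. We conclude that
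\begin{equation}\label{genus}
\begin{array}{lll}
\text{in cases I, II:}& g=2d,&\text{the fixed points of $\iota$ are $Q_1,Q_2$};\\[2pt]
\text{in case III:}& g=2d+1,&\text{$\iota$ has no fixed points, and $\iota Q_1=Q_2$}.
\end{array}
\end{equation}
The Prym variety is the identity component of the kernel of $1+\iota^*$ in the Jacobian. By (\ref{genus}) its dimension is always $d$.

\section{The $\psi$-function on the spectral curve}

Fix a regular point of $\cX$. The spaces $\cW_n(\lambda)$ form a vector bundle of degree $-2$ on $\cE$ (Appendix A). For generic $P\in\Gamma$ the Floquet solution $\psi(P)$ is unique up to a factor. The pairs $(\psi_n,\psi_{n+1})$ therefore span a line subbundle $\cK_n\subset\pi^*\cW_n$. Let $\cF_n$ be its dual.

\paragraph{Dependence on $n$.}
A non-zero Floquet solution cannot have $\psi_n=\psi_{n+1}=0$. Otherwise it would consist of blocks separated by pairs of zeros. Rescaling the blocks, we would get Floquet solutions with every $w$, and the curve would contain a fibre of $Y$. Hence near any $P\ne P_\pm$ one holomorphic non-vanishing Floquet solution generates all the $\cK_n$, and $T_n:\cK_{n-1}\to\cK_n$ is an isomorphism there.

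At $P_+$ each of these maps has at most a simple pole. The product of $m$ consecutive maps is multiplication by $w$, which has a pole of order $m$. So each has exactly a simple pole, and the fibre of $\cK_n$ is the image of the residue of $T_n$. The same argument applies to $T_n^{-1}$ at $P_-$. Using (\ref{T}), we get
\begin{equation}\label{fib}
\cK_n|_{P_+}=\CC\cdot(0,\theta_n/\theta_{n+1}),\qquad
\cK_n|_{P_-}=\CC\cdot(\theta_{n+1}/\theta_n,0),
\end{equation}
\begin{equation}\label{nshift}
\cF_n\simeq\cF_{n-1}(P_+-P_-).
\end{equation}

\paragraph{The direct image.}
We claim that restriction of linear forms to $\cK_n$ is an isomorphism
\begin{equation}\label{push}
\cW_n^*\simeq\pi_*\cF_n .
\end{equation}
It is enough to take $n=0$ and work near a point $\lambda^\circ$. Choose $w_0\ne0$ with $R(w_0,\lambda^\circ)\ne0$ and put $C=(\cT-w_0)^{-1}$. To compute $C$, one solves (\ref{adm}) on one period together with an inhomogeneous Floquet condition with multiplier $w_0$. This is a square linear system, holomorphic in $\lambda$, whose homogeneous version has no non-zero solutions. So $C$ is holomorphic near $\lambda^\circ$, even if $\lambda^\circ=\pm\delta$. Every Floquet solution gives an eigenvector of $C$ with eigenvalue $y=(w-w_0)^{-1}$, and $\det(y-C)=0$ is the equation of the curve in the coordinates $(y,\lambda)$.

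At smooth points we use the standard argument \cite{BNR}. The sheaf $\cW_0^*$ is the direct image of the cokernel of $y-C^{\rm T}$. Smoothness forces $y-C$ to have corank one, so this cokernel is the line bundle dual to $\ker(y-C)$.

At the node the eigenvalue $y_0=(1-w_0)^{-1}$ is double by b), and the trivial solutions supply two eigenvectors. On the corresponding invariant subbundle of rank two we thus have $C=y_0+\lambda C_1(\lambda)$. The eigenvalues of $C_1(0)$ are the slopes of the two branches and are distinct. So this subbundle is the direct sum of two eigenlines, which completes the proof of (\ref{push}).

The argument also shows that $\psi(Q_1)$ and $\psi(Q_2)$ are trivial solutions, linearly independent in case II. In particular, for every $n$ at least one of the constants $\psi_n(Q_1),\psi_n(Q_2)$ is non-zero.

From (\ref{push}) we get $\chi(\cF_n)=2$, so $\deg\cF_n=g+1$. Let $\cP_u$ be the line bundle of degree zero on $\cE$ defined in Appendix A. It is shown there that the form $f_n(u):\psi_n\mapsto\theta_n(u)\psi_n(u)$ spans $H^0(\cV_n^*\otimes\cP_u)$. Therefore \emph{for every $u$ the sections $f_n(u),f_{n+1}(u)$ form a basis of $H^0(\cF_n\otimes\pi^*\cP_u)$.}

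\paragraph{The involution.}
For $\psi\in\cW_n(\lambda)$ and $\chi\in\cW_n(-\lambda)$ the products $\psi_n\chi_{n+1}$ and $\psi_{n+1}\chi_n$ are elliptic in $u$. Define the pairing
\begin{equation}\label{pair}
\langle\psi,\chi\rangle_n=\sum_i\res_{u=u_i^n}(\psi_n\chi_{n+1}-\psi_{n+1}\chi_n).
\end{equation}
It is holomorphic in $\lambda$ and, by (\ref{cauchy}), non-degenerate for generic $\lambda$. For admissible sequences the residue theorem and (\ref{adm}) give
\[
\langle\psi,\chi\rangle_n-\langle\psi,\chi\rangle_{n-1}
=\sum_i\res_{u=u_i^n}\bigl(\psi_n(\chi_{n+1}-\chi_{n-1})-\chi_n(\psi_{n+1}-\psi_{n-1})\bigr)=0 .
\]
Hence two Floquet solutions are orthogonal unless their multipliers are mutually inverse. It follows that $\beta(P)=\langle\psi(P),\psi(\iota P)\rangle_n$ is a non-zero holomorphic section of $\cF_n\otimes\iota^*\cF_n$. It has $2g+2$ zeros, which we now locate.

The fibres of $\cK_n$ at $P_\pm,Q_1,Q_2$ lie in the kernel of the pairing. Indeed, for the vectors (\ref{fib}) and for constants, each of the two products in (\ref{pair}) either is regular at all the $u_i^n$ or has no other poles.

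Let $P$ have ramification index $h\geq1$, and choose a local parameter $s$ with $\lambda-\lambda(P)=s^h$. In holomorphic frames of $\cW_n$ near $\pm\lambda(P)$, consider the function $\beta(s,s')=\langle\psi(s),\psi(\iota s')\rangle_n$, where the matrix of the pairing is taken at $\lambda(s)$. By orthogonality it vanishes on the $h-1$ lines $s'=\varepsilon s$ with $\varepsilon^h=1$, $\varepsilon\ne1$. If $P$ is one of $P_\pm,Q_1,Q_2$, it also vanishes on the line $s=0$. Restricting to $s'=s$, we see that the divisor of $\beta$ is at least $(d\lambda)+P_++P_-+Q_1+Q_2$. The degrees agree, so
\begin{equation}\label{beta}
(\beta)=(d\lambda)+P_++P_-+Q_1+Q_2 .
\end{equation}
Thus \emph{the line bundle $\cZ=\cF_0(-P_+)$ has degree $g$ and satisfies}
\begin{equation}\label{prym}
\cZ\otimes\iota^*\cZ\simeq K_\Gamma(Q_1+Q_2),
\end{equation}
where $K_\Gamma$ is the canonical bundle. In cases I and II this is the condition imposed on the spectral data in \cite{KZB}.

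\section{Integration of the equations of motion}

Let $\vec\varpi$ be the vector of normalized holomorphic differentials on $\Gamma$, let $\vec A$ be the Abel map with base point $P_-$, and let $\Theta$ be the Riemann theta-function. By Riemann's theorem, a line bundle $\cL$ of degree $g-1$ has a non-zero section if and only if $\Theta(\vec A(\cL)+\vec K)=0$, where $\vec K$ is the vector of Riemann constants. Put
\[
\vec U=-\sum_{P\in\pi^{-1}(\lambda)}\frac{\vec\varpi}{d\lambda}(P),\qquad
\vec V=\frac{\vec\varpi}{d\lambda}(P_+)+\frac{\vec\varpi}{d\lambda}(P_-),\qquad
\vec W=\vec A(P_+).
\]
The vector $\vec U$ does not depend on $\lambda$, since the trace of $\vec\varpi$ is holomorphic on $\cE$. We have $\vec A(\pi^*\cP_u)=u\vec U$.

\paragraph{The time evolution.}
Consider a solution of the chain with regular initial data, and fix a generic $u$. Substituting (\ref{fib}) into (\ref{T}) and using (\ref{J}), we find
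\begin{equation}\label{pp}
v_n\frac{\psi_{n+1}}{\psi_n}=\frac J{\lambda+\delta}+O(1)\ \text{ at }P_+,\qquad
v_n\frac{\psi_{n-1}}{\psi_n}=-\frac J{\lambda-\delta}+O(1)\ \text{ at }P_- .
\end{equation}
So the meromorphic function $F=v_0\Delta_0/\psi_0$ on $\Gamma$ has principal parts $J/(\lambda\pm\delta)$ at $P_\pm$. Write the zero divisor of the section $f_n(u)$ of $\cF_n\otimes\pi^*\cP_u$ as $P_++\mathcal D_n$. The divisor $\mathcal D_n$ does not contain $P_\pm$, and the remaining poles of $F$ lie in $\mathcal D_0$.

Near a point of $\mathcal D_0$ choose a non-vanishing Floquet solution $\psi$ holomorphic in $(t,P)$. By Section 2, for generic $P$ a multiple of $\psi$ solves (\ref{lin}). Hence $\p_t\psi_n-v_n\Delta_n=\alpha(t,P)\psi_n$. The factor $\alpha$ is the same for all $n$ and $u$, and so it is holomorphic. Thus $F=\p_t\log\psi_0-\alpha$, and the residues of $F\vec\varpi$ at $\mathcal D_0$ add up to $-\p_t\vec A(\mathcal D_0)$. The residue theorem gives
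\begin{equation}\label{flow}
\p_t\vec A(\cZ)=J\vec V .
\end{equation}
Together with (\ref{nshift}), this shows that
\[
\vec A(\mathcal D_n)+\vec K=\vec z_n(u,t):=\vec Z+u\vec U+Jt\vec V+n\vec W,\qquad
\vec Z=\vec A(\cZ)\big|_{t=0}+\vec K .
\]

\paragraph{The solution.}
Now let $u$ be arbitrary. Up to normalization, the values of the basis $(f_n(u),f_{n+1}(u))$ are
\[
(0,\theta_n)\ \text{at }P_+,\qquad(\theta_{n+1},0)\ \text{at }P_-,\qquad
\bigl(\theta_n\psi_n(Q_j),\,\theta_{n+1}\psi_{n+1}(Q_j)\bigr)\ \text{at }Q_j .
\]
A non-zero section vanishing at two of these points exists if and only if the corresponding $2\times2$ determinant is zero. By Riemann's theorem, $\Theta(\vec z_n)=0$ if and only if $\theta_n(u)\theta_{n+1}(u)=0$. Similarly, $\Theta(\vec z_n-\vec A(Q_j))=0$ if and only if $\psi_n(Q_j)\theta_n(u)^2=0$. We have obtained the following statement. \emph{For given $n,t$ and at least one $j\in\{1,2\}$, the equation}
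\begin{equation}\label{zeros}
\Theta\bigl(\vec Z-\vec A(Q_j)+u\vec U+Jt\vec V+n\vec W\bigr)=0
\end{equation}
\emph{is not an identity in $u$. For any such $j$ its roots modulo $\Lambda$ are exactly $u_1^n(t),\dots,u_N^n(t)$.} In case I either $j$ will do, and in case III it is fixed by the parity of $n$.

It remains to find the $r_n$. The function $\psi_{n+1}/\psi_n$ on $\Gamma$ has divisor $\mathcal D_{n+1}-\mathcal D_n+P_--P_+$. It is therefore proportional to
\[
\frac{\Theta(\vec z_{n+1}-\vec A(P))}{\Theta(\vec z_n-\vec A(P))}\,e^{\Omega(P)},
\]
where $d\Omega$ is the normalized differential of the third kind with residues $\mp1$ at $P_\pm$. Let $e^{\Omega}\sim\kappa_\pm(\lambda\pm\delta)^{\mp1}$ at $P_\pm$. Combining the first formula in (\ref{pp}) at site $n$ with the second at site $n+1$, we get
\begin{equation}\label{vv}
v_nv_{n+1}=-J^2\,\frac{\kappa_-}{\kappa_+}\,
\frac{\Theta(\vec z_{n+1})\Theta(\vec z_{n-1})}{\Theta(\vec z_n)^2}.
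\end{equation}
This determines the products $r_nr_{n+1}$. For odd $m$ they give the $r_n$ up to a common sign, which is fixed by the initial data. For even $m$ one quadrature is left, since the sum of (\ref{eom}) over $i$ expresses $J\dot r_n/r_n$ through known functions.

\paragraph{The inverse problem.}
Equivalent points of $\cX$ have the same curve and the same $\cZ$. Conversely, suppose that two regular points have the same curve and the same $\cZ$, and mark the objects of the second point by hats. By (\ref{zeros}) the positions agree modulo $\Lambda$, so we may assume $\hat u_i^n=u_i^n$.

The maps $T_n$ and $\hat T_n$ have the same zeros and poles on the eigenlines. So an isomorphism $\cK_0\to\hat\cK_0$ induces isomorphisms $\cK_n\to\hat\cK_n$ for all $n$. By (\ref{push}) they extend to automorphisms $g_n$ of $\cW_n$. The section $f_n(u)\circ g_n$ vanishes at $P_+$, so it equals $\alpha_n(u)f_n(u)$ whenever $\theta_n(u)\ne0$. Multiplication by $\alpha_n(u)$ preserves the finite-dimensional space $\cV_n(\lambda)$. It has an eigenvector there, and so $\alpha_n$ is a constant.

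Thus $\hat\psi_n=\alpha_n\psi_n$. The Floquet condition gives $\alpha_{n+m}=\alpha_n$, and the trivial solutions at $Q_1,Q_2$ give $\alpha_{n+2}=\alpha_n$. The residue $c_i^n$ is proportional to the non-zero section $f_n(u_i^n)$, so (\ref{adm}) yields $\hat p_i^n=(\alpha_{n+1}/\alpha_n)p_i^n$. Hence the two points are equivalent.

\paragraph{The level sets.}
Let $\cX_R$ be the level set of the $d$ integrals through a regular point. Each of its components has dimension at least $\dim\cX-d$. The map $\cZ$ sends $\cX_R$ to the set of solutions of (\ref{prym}), which is a finite union of translates of the $d$-dimensional Prym variety. Its fibres are equivalence classes, and these have dimension at most $\dim\cX-2d$.

It follows that $\cX_R$ has pure dimension $\dim\cX-d$, so the integrals are functionally independent. By Remmert's open mapping theorem the image of $\cZ$ is open. Modulo shifts by periods, $\cX$ is a Zariski open subset of a vector bundle over an abelian variety, and the $T_n$ are algebraic on it. The image is therefore constructible, and hence Zariski open.

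To see that only one translate occurs, we use the following facts from \cite{Mu}. If $\iota$ has fixed points, the kernel of $1+\iota^*$ is connected. This settles cases I and II. If $\Gamma\to\Gamma_0=\Gamma/\iota$ is unramified and is defined by a line bundle $\epsilon$ of order two, then a solution of $\cL\otimes\iota^*\cL\simeq K_\Gamma$ has norm $K_{\Gamma_0}$ or $K_{\Gamma_0}\otimes\epsilon$. The solutions of norm $K_{\Gamma_0}$ form two components. On one of them $h^0(\cL)$ is odd, and on the other it is generically zero.

In case III label the points so that $\psi_0(Q_2)=0$. Then $\cL=\cZ(-Q_2)$ solves the last equation and has the non-zero section $f_0(0)$. Effective classes of norm $K_{\Gamma_0}\otimes\epsilon$ depend on at most $\dim|K_{\Gamma_0}\otimes\epsilon|=d-1$ parameters. As the image is open, it lies in the odd component.

Summing up, \emph{the $d$ integrals (\ref{I}) are independent. On every regular level set the map $\cZ$ is a bijection from the equivalence classes onto a Zariski open subset of a single translate of the Prym variety, and it transforms the equations of motion into the linear flow (\ref{flow}).}

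\section{The chain in discrete time}

Let $\tau_n^k$ be functions of the form (\ref{tau}), at first without any periodicity. We assume that the zeros of $\tau_n^k$ are simple and differ from those of $\tau_{n+1}^k$ and $\tau_n^{k+1}$, and that
\[
S_n^k-S_{n+1}^k=\delta+(-1)^{n+k}\gamma
\]
(in \cite{Z23} one has $\gamma=0$). It is enough to consider the step from $k=0$ to $k=1$. We mark the objects at $k=1$ by a tilde, so that $\tilde\gamma=-\gamma$.

Following \cite{Z23}, we regard a step as the passage from the poles of a wave function to its zeros. Put
\[
\chi_n=\tilde\tau_n/\tau_n,\qquad\tilde\chi_n=1/\chi_n .
\]
We have $S_n-\tilde S_n=\mu+(-1)^n\gamma$ with some $\mu$, so $\chi_n\in\cV_n(\mu)$ and $\tilde\chi_n\in\tilde\cV_n(-\mu)$. The sequence $\chi$ is admissible for exactly one choice of the $p_i^n$, namely
\begin{equation}\label{pchi}
p_i^n[\chi]=\frac{\tau_n'}{\tilde\tau_n}
\Bigl(\frac{\tilde\tau_{n+1}}{\tau_{n+1}}-\frac{\tilde\tau_{n-1}}{\tau_{n-1}}\Bigr)\Bigr|_{u=u_i^n}.
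\end{equation}
In this notation equations (\ref{deom}) are
\begin{equation}\label{deom2}
p[\tau^{k+1}/\tau^k]=p[\tau^{k-1}/\tau^k].
\end{equation}
We define $T_n^k$ by (\ref{T}), taking the left hand side of (\ref{deom2}) for $p$.

\paragraph{The zero-curvature representation.}
The linear problem of the discrete BKP equation is the discrete Moutard equation \cite{NS}, which we write as
\begin{equation}\label{mou}
\chi_{n+1}\tilde\psi_{n+1}-\chi_n\tilde\psi_n=G_n,\qquad
G_n:=\chi_{n+1}\psi_n-\chi_n\psi_{n+1}.
\end{equation}
For $\psi\in\cW_n(\lambda)$ the function $G_n$ has type $\lambda+\mu$ and simple poles at the $u_i^n$ and $u_i^{n+1}$. The two terms on the left must account for these two groups of poles separately. So for $\lambda+\mu\notin\Lambda$ equation (\ref{mou}) has a unique solution in $\tilde\cW_n(\lambda)$:
\begin{equation}\label{B}
\begin{aligned}
\tilde\psi_n&=-\chi_n^{-1}\sum_i\phi(u-u_i^n,\lambda+\mu)\res_{u_i^n}G_n,\\
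\tilde\psi_{n+1}&=\chi_{n+1}^{-1}\sum_i\phi(u-u_i^{n+1},\lambda+\mu)\res_{u_i^{n+1}}G_n .
\end{aligned}
\end{equation}
This defines a $2N\times2N$ matrix $B_n(\lambda):\cW_n\to\tilde\cW_n$. Dividing (\ref{mou}) by $\chi_n\chi_{n+1}$ gives the same equation with $(\psi,\chi)$ and $(\tilde\psi,\tilde\chi)$ interchanged. Hence $B_n$ is invertible for generic $\lambda$, and its inverse has the same form.

Take any triple $\psi_{n-1},\psi_n,\psi_{n+1}$. By (\ref{B}), the maps $B_{n-1}$ and $B_n$ produce the same $\tilde\psi_n$ if and only if
\[
G_{n-1}+G_n=\psi_n(\chi_{n+1}-\chi_{n-1})-\chi_n(\psi_{n+1}-\psi_{n-1})
\]
has no poles at the $u_i^n$. This is exactly (\ref{adm}) with $p=p[\chi]$. When it holds, the triple $\tilde\psi$ is well defined, and by the symmetry just noted it satisfies (\ref{adm}) with $p[\tilde\chi]$. We have proved the identity
\[
B_nT_n=T_n[\tilde\chi]\,B_{n-1},
\]
where $T_n[\tilde\chi]$ is built from the new positions and $p[\tilde\chi]$. For given positions the matrix $T_n$ determines the $p_i^n$. Therefore, by (\ref{deom2}), \emph{equations (\ref{deom}) are equivalent to the discrete zero-curvature equation}
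\begin{equation}\label{dzc}
T_n^{k+1}(\lambda)B_{n-1}^k(\lambda)=B_n^k(\lambda)T_n^k(\lambda).
\end{equation}

\paragraph{The periodic case.}
Let the positions satisfy (\ref{per}) for all $k$, and let $\chi^k=\tau^{k+1}/\tau^k$ satisfy $\chi^k_{n+m}(u)=w_k\chi^k_n(u+m\eta)$. The matrix $B_n$ does not change when $\chi$ is multiplied by a constant, so $B_m^k=B_0^k$ and
\[
\cT^{k+1}B_0^k=B_0^k\,\cT^k .
\]
Hence \emph{all the integrals (\ref{I}) are conserved in discrete time.} For $m=1$ and $w_k=\nu$ this is an isospectral Lax pair for the discrete time deformed RS system, which answers the question of \cite{PZ}.

Suppose that the curve is regular. Then $\chi$ is the Floquet solution $\psi(P)$ at the point $P=(w,\mu)$ of $\Gamma$. Conversely, $\chi=\psi(P)$ defines a step, with $\tilde p=p[\tilde\chi]$, for all but finitely many $P$. Indeed, our distinctness assumptions are Zariski open conditions on $P$. They hold near $P_+$, where by (\ref{fib}) the zeros of $\chi_n$ are close to the points $u_i^{n-1}$.

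Let $P$ be generic. The matrix $B_0$ induces a meromorphic map $\cK_0\to\tilde\cK_0$. By (\ref{B}) the only pole of $B_0$ is at $\lambda=-\mu$, with residue
\[
\psi\mapsto\langle\chi,\psi\rangle_0\,(\chi_0^{-1},\chi_1^{-1}).
\]
By orthogonality and (\ref{beta}), this residue annihilates all the eigenlines over $-\mu$ except the one at $\iota P$. So the induced map has a simple pole at $\iota P$ and no other poles. The sequence $\tilde\chi$ corresponds to the point $\iota P$, and so the same argument applied to $B_0^{-1}$ shows that the only zero is a simple zero at $P$. Thus $\tilde\cZ\simeq\cZ(\iota P-P)$. By continuity in $P$ this holds for every step.

We conclude that \emph{a step of the discrete time is a translation along the Prym variety,}
\begin{equation}\label{shift}
\vec Z^{k+1}=\vec Z^k+\vec A(\iota P_k)-\vec A(P_k),\qquad P_k=(w_k,\mu_k).
\end{equation}
\emph{The positions at time $k$ are given by (\ref{zeros}) with $\vec Z^k$ in place of $\vec Z+Jt\vec V$.} By Section 5 it also follows that, up to equivalence, these steps commute with each other and with the continuous flow.

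\section{Open problems}

Several questions are not addressed above.
\begin{itemize}
\item[a)] The commutation representations hold for all data, but the level sets have been described only for regular curves. Other singular curves, and the case when $\gamma$ is a non-zero half-period, remain to be treated.
\item[b)] The problem of finding an equivalent spin chain was raised in \cite{PZ}. The matrix $T_n$ has a single pole with a residue of rank one, like the Lax matrix of the spin chain in \cite{ZZ}, and may be a convenient starting point.
\item[c)] We have worked over $\CC$. It would be useful to describe the real forms of the chain and to find those in which particles never collide.
\end{itemize}

\section*{Appendix A: Double-Bloch functions}
\addcontentsline{toc}{section}{Appendix A: Double-Bloch functions}
\renewcommand{\theequation}{A\arabic{equation}}
\setcounter{equation}{0}

The Weierstrass function $\sigma(u)=u+O(u^5)$ is odd and entire, with simple zeros at the points of $\Lambda$. We put $\zeta=\sigma'/\sigma$ and $\wp=-\zeta'$. For $\ell\in\Lambda$ let $\ell^*=\zeta(u+\ell)-\zeta(u)$, so that $\sigma(u+\ell)=\pm e^{\ell^*(u+\ell/2)}\sigma(u)$.

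A meromorphic function has \emph{type} $\lambda$ if $f(u+\ell)=e^{\ell^*\lambda}f(u)$ for all $\ell\in\Lambda$. For example, $\theta_n/\theta_{n'}$ has type $S_{n'}-S_n$. The function $\phi(u,\lambda)$ has type $\lambda$ in $u$ and type $u$ in $\lambda$. By the Legendre relation, $e^{\ell^*u}$ has type $\ell$. An entire function of type $\lambda\notin\Lambda$ is zero, so a function of such type is determined by its principal parts. The elliptic Cauchy determinant of Frobenius is
\begin{equation}\label{cauchy}
\det_{i,j}\phi(x_i-y_j,\lambda)=
\frac{\sigma\bigl(\lambda+\sum_i(x_i-y_i)\bigr)}{\sigma(\lambda)}\,
\frac{\prod_{i<j}\sigma(x_i-x_j)\sigma(y_j-y_i)}{\prod_{i,j}\sigma(x_i-y_j)} .
\end{equation}

Let $\cP_u$ be the line bundle on $\cE$ whose sections are the functions of $\lambda$ of type $u$. Its meromorphic section $\sigma(\lambda+u)/\sigma(\lambda)$ has divisor $[-u]-[0]$.

Multiplication by $e^{\ell^*u}$ identifies $\cV_n(\lambda)$ with $\cV_n(\lambda+\ell)$. This identification respects (\ref{adm}) and (\ref{pair}), and it makes $\cV_n$ a holomorphic vector bundle on $\cE$. For $\lambda_n\notin\Lambda$ the functions $\phi_i=\phi(\,\cdot-u_i^n,\lambda_n)$ form a frame. Near $\lambda_n=0$ a frame is
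\[
\sigma(\lambda_n)\phi_1,\quad\phi_2-\phi_1,\quad\dots,\quad\phi_N-\phi_1 .
\]
So the determinant of the residue map $\cV_n\to\bigoplus_i\cP_{u_i^n}$ has a single simple zero, at $\lambda_n=0$. In particular $\deg\cV_n=-1$.

Let $f:\cV_n\to\cP_u$ be a holomorphic bundle map. The function $f(\phi_i)$ of $\lambda$ has type $u-u_i^n$. It has at most a simple pole at $\lambda_n=0$, with a residue which is the same for all $i$. If $u-u_i^n\notin\Lambda$ for all $i$, this residue determines $f$. If, say, $u-u_1^n\in\Lambda$, the residue is zero. Then $f(\phi_i)=0$ for $i\ne1$, and $f(\phi_1)$ is unique up to a factor. In both cases $H^0(\cV_n^*\otimes\cP_u)$ is spanned by the non-zero map $f_n(u)$.

\section*{Appendix B: Regularity of the generic spectral curve}
\addcontentsline{toc}{section}{Appendix B: Regularity of the generic spectral curve}
\renewcommand{\theequation}{B\arabic{equation}}
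\setcounter{equation}{0}

Regularity is a Zariski open condition on the integrals, and $\cX$ is connected. So it is enough to fix generic positions and prove regularity for generic $p\in\CC^{Nm}$. Below, $a$ and $b$ stand for pairs $(n,i)$ with $1\le n\le m$. Expand (\ref{D}) in principal minors of $H(w,\lambda)$:
\[
D=\sum_{\cI}D_\cI(w,\lambda)\prod_{a\notin\cI}(-p_a),\qquad
D_\cI=\prod_{n=1}^m\sigma(\lambda_n)\cdot\det H_\cI .
\]
We need four of the coefficients.
\begin{itemize}
\item $D_\emptyset=\prod_n\sigma(\lambda_n)$ vanishes only on the fibres $\lambda=\pm\gamma$.
\item Let $\cI_1=\{(n,i):i<N\}$. By (\ref{cauchy}), the coefficient of $w^{N-1}$ in $D_{\cI_1}$ is a non-zero multiple of $\prod_n\sigma(\lambda+\delta-u_N^n+u_N^{n+1})$. It does not vanish at $\lambda=-\delta$.
\item Let $\cI_2=\{(n,1):n\le m'\}$, where $m'=2\lfloor(m-1)/2\rfloor$. The matrix $H_{\cI_2}$ is tridiagonal with zero diagonal. With $x_j=u_1^j-u_1^{j+1}$, the function $D_{\cI_2}$ is a non-zero multiple of
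\[
\prod_{n=m'+1}^m\sigma(\lambda_n)\prod_{j<m',\ j\ \rm odd}\sigma(\lambda+\gamma+x_j)\sigma(\lambda-\gamma-x_j).
\]
The second product is non-zero at $\lambda=\pm\gamma$. For $N>1$ this holds by genericity of the positions. For $N=1$ it holds because $x_j$ and $x_j+2\gamma$ are differences of positions at neighbouring sites. So $D_{\cI_2}$ vanishes on the fibres $\lambda=\pm\gamma$ to order exactly one in cases I and III, and exactly two in case II.
\item Let $\cI_3=\{(n,1):n\le m\}$ and $\gamma=0$. Since $\sigma(\lambda)\phi(x,\lambda)=1$ at $\lambda=0$,
\[
D_{\cI_3}(w,0)=\prod_{z^m=w}(z-z^{-1})=\pm\,w^{-1}(w-1)\bigl(w-(-1)^m\bigr).
\]
\end{itemize}
The coefficient $D_{\cI_1}$ shows that $R_{N-1}(-\delta)\ne0$ for generic $p$. The curve is then smooth at $P_\pm$. The involution has finitely many fixed points on $Y$, all with $2\lambda\in\Lambda$ and $w\ne0,\infty$. At each fixed point without trivial solutions, either $D_\emptyset$ or $D_{\cI_3}$ is non-zero. This gives c).

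\paragraph{Irreducibility.}
Consider the hypersurface $D=0$ in $Y\times\CC^{Nm}$. For generic $(w,\lambda)$ the polynomial $\det(H-p)$ is irreducible in $p$. Indeed, it has degree one in each $p_a$, so a factorization would split the variables into two groups. Comparing the minors of orders one and two, we would get $H_{ab}H_{ba}=0$ for $a,b$ in different groups. But this product is non-zero whenever the sites of $a$ and $b$ are neighbours modulo $m$, and such pairs form a connected graph. Hence only one component of the hypersurface projects onto $Y$.

Any other component is the product of $\CC^{Nm}$ and a curve on which all the $D_\cI$ vanish. By the form of $D_\emptyset$ and $R_{\pm N}$, this curve could only be the fibre $\lambda=-\delta$, which is excluded by $D_{\cI_1}$. So the hypersurface is irreducible, and the monodromy in $p$ permutes the components of a generic spectral curve transitively. It also fixes the unique component through the smooth point $P_+$. Therefore the generic curve is irreducible and reduced.

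\paragraph{Singular points.}
Near a generic $p$ the singular points are finite in number and depend holomorphically on $p$. Let $P(p)$ be one of them. Differentiating $D(P(p),p)=0$, we get $\p_{p_a}D=0$ at $P(p)$. Since $D$ is affine in $p_a$, the point $P(p)$ lies on all the curves obtained by varying $p_a$ alone. These irreducible curves either coincide or have finitely many common points. In both cases $P(p)$ does not depend on $p_a$.

This is true for every $a$, so the singular point is constant, and all the $D_\cI$ vanish at it to second order. The coefficient $D_\emptyset$ gives $\lambda=\pm\gamma$. In cases I and III this contradicts the form of $D_{\cI_2}$, so the curve is smooth. In case II the coefficient $D_{\cI_3}$ leaves only the point $(1,0)$.

\paragraph{The node.}
In case II the function $D$ is even in the pair $(\log w,\lambda)$ and vanishes at the origin. Its quadratic part $q_p$ is affine in each $p_a$. The coefficient of $q_p$ labelled by $\cI_2$ is a non-zero multiple of $\lambda^2$, while the one labelled by $\cI_3$ contains $(\log w)^2$. Suppose that all the $q_p$ are degenerate. The cone of degenerate binary quadratic forms contains no plane, so $q_p$ could change only by a factor when one $p_a$ is varied. All its coefficients would then be proportional, which is false. Thus a generic $q_p$ is non-degenerate and contains $(\log w)^2$. This proves b).

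\end{document}
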